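# A short proof of Yamamoto's theorem on non-archimedean SYZ fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamamoto proved that, for Gross's toric degenerations of Batyrev–Borisov complete intersections, tropicalization identifies the essential skeleton with the dual intersection complex. He also proved that the tropical contraction gives an affinoid torus fibration inducing the Gross–Siebert affine structure. We prove both statements under the same hypotheses, without resolving the degeneration. The fibration comes from the contraction mapping principle, and the skeleton from one identity between logarithmic forms.

## 1. Introduction

### Previous results

Kontsevich and Soibelman [KS] introduced affinoid torus fibrations and constructed one for a quartic K3 surface. Nicaise, Xu and Yu [NXY] constructed them from good minimal dlt models. Fibrations inducing the Gross–Siebert affine structure were obtained by Mazzon and Pille-Schneider [MPS] for the quintic threefold, and by Pille-Schneider [PS] for hypersurfaces in projective space.

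Yamamoto [Y24, Theorem 1.1] extended this to Batyrev–Borisov complete intersections. His result is Theorem 1 below. To my knowledge, his is the only previous proof in this generality. Extending the method of [PS], it has four steps:

1. For each vertex, blow up all components of the special fibre in a suitable order, and compute the result in charts indexed by shuffles.
2. Prove that the result is a minimal snc model.
3. Apply the theorem of Nicaise and Xu [NX] that the skeleton of a minimal model is the essential skeleton.
4. Identify a formal completion of the model with that of a toric model, and compare the Berkovich retraction with the tropical contraction.

### What is new

The theorem is Yamamoto's. The contribution here is a proof that replaces all four steps by two direct computations.

- Over the star of a vertex, the equations of $X$ take the form $u=\Phi(u)$ with $\Phi$ a contraction. Hence a monomial projection identifies this part of $X^{\rm an}$ with a domain in a torus (Proposition 2).
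- Locally, the volume form is a unit times $f_1\cdots f_r\,d\log g_1\wedge\dots\wedge d\log g_d$, where the $f_i$ represent the general sections defining the degeneration (Lemma 5). This locates the essential skeleton from its definition.

No result of [Y24] is used. From [Y21] we take only the definition of the contraction, and the appendix checks that it is well defined. We do not recover the auxiliary minimal snc model of [Y24], which is not part of the theorem.

Complex-analytic charts on hypersurfaces obtained by projecting along a vertex appear in Haase–Zharkov [HZ, §4.1] and Li [Li, §3]. Proposition 2 is a non-archimedean counterpart for complete intersections. Computing weights by logarithmic forms follows [NX] and [BM]. Lemma 4 is known from Temkin's theory [Te], and we include a direct proof.

## 2. Setting and statement

Let $k$ be algebraically closed of characteristic $0$, and put $R=k[[t]]$ and $K=k((t))$. We write $\operatorname{val}_x$ for the valuation at a point $x$ of a $K$-analytic space, with $\operatorname{val}_x t=1$, and $\mathcal H(x)$ for the completed residue field. Let $M,N$ be dual lattices of rank $d+r$. We identify $N_{\mathbb R}$ with $N_{\mathbb R}\times\{1\}\subset N_{\mathbb R}\oplus\mathbb R$.

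### The degeneration

Gross's construction [Gr, §3] starts from a nef partition $\Delta=\Delta_1+\dots+\Delta_r$ of a reflexive polytope in $M_{\mathbb R}$, with support functions $\varphi_i$. It also uses a convex integral piecewise linear function $\check h'$ on $M_{\mathbb R}$, with Newton polytope $\nabla^{\check h'}$. Put
$$\tilde\Delta_i=\{(m,l): m\in\Delta_i,\ l\ge \check h'(m)\}.$$
Let $\tilde\Sigma'$ be a good subdivision [Gr, Definition 3.8] of the normal fan of $\sum_i\tilde\Delta_i$. Its support is $N_{\mathbb R}\times\mathbb R_{\ge0}$. Each primitive ray generator is either $(n,1)$ with $n\in\nabla^{\check h'}$, or $(n,0)$ with $n\in\partial\Delta^*$. As in [Y24], we assume that $\tilde\Sigma'$ is unimodular.

Let $Y$ be its smooth toric $k$-variety, with the proper map $t:Y\to\mathbb A^1$. The polyhedron $\tilde\Delta_i$ defines a globally generated line bundle on $Y$. Let $s_i^0$ be the section given by the origin, and let $s_i$ be a general section. The generic fibre of the degeneration is
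$$X=\{s_1^0+ts_1=\dots=s_r^0+ts_r=0\}\subset Y_K:=Y\times_{\mathbb A^1}\operatorname{Spec}K .$$
It is smooth and proper of dimension $d$. As in [Y24], we assume that it is irreducible.

### Coordinates

Let $E$ be the set of primitive ray generators, and $D_e$ the toric divisor of $e\in E$. The order of $s_i^0$ along $D_e$ is $0$ if $e=(n,1)$, and $\varphi_i(n)$ if $e=(n,0)$. In the second case the $\varphi_i(n)$ are non-negative integers with sum $1$. So there is a partition $E=E_0\sqcup\dots\sqcup E_r$ with
$$\operatorname{div}t=\sum_{e\in E_0}D_e,\qquad \operatorname{div}s_i^0=\sum_{e\in E_i}D_e\quad(1\le i\le r).$$

Call $S\subset E$ a *simplex* if it generates a cone of $\tilde\Sigma'$. Call a simplex *full* if every $S_i=S\cap E_i$ is non-empty. A maximal simplex $S$ is a basis of $N\oplus\mathbb Z$ and gives a chart $U_S=\operatorname{Spec}k[z_e:e\in S]$. There $t=\prod_{e\in S_0}z_e$, and the equations of $X$ are
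$$\prod_{e\in S_i}z_e=-t f_i(z)\qquad(1\le i\le r),\tag{1}$$
where the polynomial $f_i\in k[z]$ represents $s_i$. Since the $s_i$ are general, Bertini's theorem on each torus orbit gives:

**(G)** At each point of $U_S\cap\{t=0\}$, those $z_e$ and $f_i$ that vanish there have linearly independent differentials. In particular, $f_i(0)\ne0$.

By properness, each $x\in X^{\rm an}$ has a centre on $\{t=0\}\subset Y$. Let $a_e(x)\in[0,\infty]$ be the valuation of a local equation of $D_e$ at that centre. The points with centre in $U_S$ form the compact set $\{|z_e|\le1,\ e\in S\}$. On it, $a_e=\operatorname{val}z_e$ for $e\in S$, and $a_e=0$ otherwise. Hence each $a_e$ is continuous, and
$$\operatorname{trop}x=\sum_e a_e(x)\,e .$$
This is the unique expression of $\operatorname{trop}x$ as a $[0,\infty]$-combination of the elements of a simplex. Infinite coefficients describe boundary points of the tropical toric variety.

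Taking valuations in (1) gives
$$\sum_{e\in E_i}a_e(x)=1+c_i(x)\qquad(0\le i\le r),\tag{2}$$
where $c_0(x)=0$ and $c_i(x)=\operatorname{val}_xf_i\ge0$ for $i\ge1$.

### The base

Gross's "relevant" cones are those generated by full simplices. His dual intersection complex $B=B^{\check h}_\nabla$ has the cells
$$\tau_S=\sum_{i=0}^r\operatorname{conv}S_i=\Big\{\sum_{e\in S}b_e e:\ b_e\ge0,\ \sum_{e\in S_i}b_e=1\text{ for all }i\Big\},\qquad S\text{ full}.$$
The $d$-cells correspond to maximal $S$. The vertices are the points $v=e_0+\dots+e_r$, where $e_i\in E_i$ and $\{e_0,\dots,e_r\}$ is a simplex. By (2),
$$\operatorname{trop}x\in B\iff c_1(x)=\dots=c_r(x)=0.\tag{3}$$

Choose a point $o_\tau$ in the relative interior of each cell $\tau$. Each $b\in B$ lies in the relative interior of $\operatorname{conv}(o_{\tau_0},\dots,o_{\tau_l})$ for a unique flag $\tau_0\subsetneq\dots\subsetneq\tau_l$. Put $\tau(b)=\tau_0$. The discriminant $\Gamma$ consists of the points whose flag has $\dim\tau_0\ge1$ and $\dim\tau_l\le d-1$.

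Thus $B\setminus\Gamma$ is covered by open sets of two kinds, which carry the charts of Gross's integral affine structure:

- the interior of a $d$-cell $\sigma$, with its inclusion in the affine hull of $\sigma$;
- the set $W_v=\{b:\tau(b)=v\}$ for a vertex $v=e_0+\dots+e_r$, with the projection $\psi_v:N_{\mathbb R}\to N_{\mathbb R}/\langle e_1,\dots,e_r\rangle$.

For $\tau=\tau_S$, put $\overline C_\tau=\sum_{e\in S\setminus S_0}[0,\infty]\,e$. The *tropical contraction* $\delta:\operatorname{trop}(X)\to B$ is the map that collapses each set $b+\overline C_{\tau(b)}$ to $b$:
$$\delta^{-1}(b)=\big(b+\overline C_{\tau(b)}\big)\cap\operatorname{trop}(X).\tag{4}$$
This restates the definition in [Y21, §5.3] and [Y24, §4], where $b+c\mapsto b$ is written as projection along the cone followed by a section.

### The theorem

A map $\pi$ from an analytic space to a topological space is an *affinoid torus fibration* if, locally on the base, it is isomorphic to $\operatorname{trop}^{-1}(V)\to V$. Here $V\subset\mathbb R^d$ is open and $\operatorname{trop}^{-1}(V)\subset(\mathbb G_m^d)^{\rm an}$. The resulting local homeomorphisms from the base to $\mathbb R^d$ are the charts of the induced integral affine structure [KS, §4.1].

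**Theorem 1** (Yamamoto).

1. *Tropicalization restricts to a piecewise integral affine isomorphism from the essential skeleton $\operatorname{Sk}(X)$ onto $B$.*
2. *The map $\delta\circ\operatorname{trop}:X^{\rm an}\to B$ is an affinoid torus fibration over $B\setminus\Gamma$. It induces Gross's integral affine structure there.*

We use three general facts.

**(F1) Inverse function theorem** [Be, Proposition 3.3.11 and Theorem 3.4.1]. If $q$ is an étale morphism of $K$-varieties and $\mathcal H(x)=\mathcal H(q(x))$, then $q^{\rm an}$ is a local isomorphism at $x$.

**(F2) Zariski's criterion** [Liu, Theorem 8.3.26]. A discrete valuation of $K(X)$ that extends $\operatorname{ord}_t$, and whose residue field has transcendence degree $d$ over $k$, is divisorial. That is, it comes from a component of the special fibre of a normal model. By resolution of singularities, the model can be taken to be snc.

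**(F3) Definition of the skeleton** [MN, §3.2 and §4], [NX, (3.2.2)]. Let $x$ be the divisorial point of a component $F$, of multiplicity $N_F$, of the special fibre of an snc model $\mathcal Z$. View a rational $d$-form $\eta$ on $X$ as a rational section of $\bigwedge^d\Omega^{\log}_{\mathcal Z/R}$, and put
$$w_x(\eta)=\operatorname{ord}_F(\eta)/N_F .$$
This is the Mustaţă–Nicaise weight minus $1$. If $\omega$ is a nowhere vanishing regular $d$-form, then $\operatorname{Sk}(X)$ is the closure of the set of divisorial points minimizing $w_x(\omega)$.

The set $\operatorname{Sk}(X)$ is a union of faces of the skeleton of any proper snc model. On a face, its piecewise integral affine structure has as coordinates the valuations of local equations of the corresponding components. For each $g\in K(X)^\times$, the function $x\mapsto\operatorname{val}_xg$ is piecewise integral affine in these coordinates.

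## 3. The torus fibration

Fix a vertex $v=e_0+\dots+e_r$. Its open star
$$\operatorname{St}(v)=\{b\in B: b_{e_0},\dots,b_{e_r}>0\}$$
contains $W_v$ and the interior of every $d$-cell through $v$.

The map $\psi_v$ sends $\operatorname{St}(v)$ homeomorphically onto an open set $V_v$. To see this, identify its target with $(N_{\mathbb R}\oplus\mathbb R)/\langle e_0,\dots,e_r\rangle$. The cones containing $e_0,\dots,e_r$ project to a complete simplicial fan there. So $\psi_v(b)$ determines continuously the coefficients $b_e$ with $e\notin\{e_0,\dots,e_r\}$. The remaining coefficients are
$$b_{e_i}=1-\sum_{e\in E_i\setminus\{e_i\}}b_e,$$
and $V_v$ is the open set where these $r+1$ numbers are positive.

Let $Y_v\subset Y_K$ be the affine toric chart of the cone generated by $e_1,\dots,e_r$. Let
$$q:Y_v\to T_v=\operatorname{Spec}K[M\cap\langle e_1,\dots,e_r\rangle^\perp]$$
be the monomial projection. Its fibres are affine $r$-spaces, and its tropicalization extends $\psi_v$.

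For a maximal simplex $S\supset\{e_0,\dots,e_r\}$, put $S'=S\setminus\{e_0,\dots,e_r\}$. Up to powers of $t$, the $d$ functions $y=(z_e)_{e\in S'}$ form a basis of the characters of $T_v$. For $b\in\tau_S$, the corresponding coordinates of $\psi_v(b)$ are $(b_e)_{e\in S'}$. By unimodularity, these are also integral affine coordinates on the affine hull of $\tau_S$. So $\psi_v$ is a chart of Gross's structure on the interior of $\tau_S$, as well as on $W_v$.

Finally, put
$$Z_v=\{x\in X^{\rm an}:\operatorname{trop}x\in\operatorname{St}(v)+\overline C_v\}.$$
By (2), $Z_v$ is defined by the inequalities $\sum_{e\in E_i\setminus\{e_i\}}a_e(x)<1$ for $0\le i\le r$. It is therefore open in $X^{\rm an}$.

**Proposition 2.** *The projection $q$ induces an isomorphism of analytic spaces*
$$Z_v\xrightarrow{\ \sim\ }\operatorname{trop}^{-1}(V_v)\subset T_v^{\rm an}.$$

*Proof.* Clearly $q(Z_v)\subset\operatorname{trop}^{-1}(V_v)$. Let $\zeta\in T_v^{\rm an}$ lie over $\psi_v(b)$, with $b\in\operatorname{St}(v)$, and put $L=\mathcal H(\zeta)$. Choose a maximal $S$ with $b\in\tau_S$. Consider the following monomials on $T_v$:
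$$\varepsilon_i=t\Big/\prod_{e\in S_i\setminus\{e_i\}}z_e\qquad(0\le i\le r).$$
At $\zeta$ we have $\operatorname{val}\varepsilon_i=b_{e_i}>0$, and $\operatorname{val}z_e=b_e\ge0$ for $e\in S'$.

We have $z_{e_0}=\varepsilon_0$. The functions $u_i=z_{e_i}/\varepsilon_i$, for $1\le i\le r$, are coordinates on the fibre $q^{-1}(\zeta)=\mathbb A_L^{r,\rm an}$. In these coordinates, (1) reads
$$u=\Phi(u),\qquad \Phi_i(u)=-f_i(\varepsilon_0,\varepsilon_1u_1,\dots,\varepsilon_ru_r,y).\tag{5}$$
A point $x$ of the fibre has
$$\operatorname{trop}x=b+\sum_{i=1}^r(\operatorname{val}_xu_i)\,e_i.\tag{6}$$
Since $\psi_v$ is injective on $\operatorname{St}(v)$, the point $x$ lies in $Z_v$ exactly when it satisfies (5) and all $|u_i|\le1$.

The $f_i$ have coefficients in $k$. So over any complete extension of $L$, the map $\Phi$ preserves the closed unit polydisc and has Lipschitz constant at most $\max_i|\varepsilon_i|<1$ on it. It therefore has exactly one fixed point there, and by uniqueness this point lies in $L^r$. Hence $Z_v\cap q^{-1}(\zeta)$ is a single point $x$, and $\mathcal H(x)=L$.

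At $x$, the Jacobian matrix of $u-\Phi(u)$ reduces to the identity, so $q|_X$ is étale there. By (F1), $q|_{Z_v}$ is a local isomorphism. Being bijective onto $\operatorname{trop}^{-1}(V_v)$, it is an isomorphism. ∎

**Proof of Theorem 1(2).** By Proposition 2,
$$\rho_v=\psi_v^{-1}\circ\operatorname{trop}\circ\, q:Z_v\to\operatorname{St}(v)$$
is an affinoid torus fibration with affine chart $\psi_v$. Its fibre over $b$ is
$$\rho_v^{-1}(b)=\{x\in X^{\rm an}:\operatorname{trop}x\in b+\overline C_v\}.$$
It suffices to show that $\delta\circ\operatorname{trop}$ has the same fibre when $b$ lies in $W_v$ or in the interior of a $d$-cell $\sigma=\tau_S$ through $v$.

For $b\in W_v$, this is (4). Now let $b$ be interior to $\sigma$, and suppose that $\operatorname{trop}x\in b+\overline C_\sigma$. Then $\operatorname{val}_xz_e>0$ for all $e\in S$. Since $f_i(0)\neq0$, all $c_i(x)$ vanish, and (2) forces $\operatorname{trop}x=b$. Both $\overline C_v$ and $\overline C_{\tau(b)}$ contain $0$ and lie in $\overline C_\sigma$. So both fibres equal $X^{\rm an}\cap\operatorname{trop}^{-1}(b)$. ∎

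## 4. The essential skeleton

Over each $n\in V_v$ lies the *Gauss point* of $T_v^{\rm an}$, the valuation
$$\sum_m\lambda_mz^m\longmapsto\min_m\big(\operatorname{ord}_t\lambda_m+\langle m,n\rangle\big).\tag{7}$$
It depends continuously on $n$. For $b\in\operatorname{St}(v)$, let $\gamma_v(b)\in Z_v$ correspond, under Proposition 2, to the Gauss point over $\psi_v(b)$. This defines a continuous map $\gamma_v:\operatorname{St}(v)\to X^{\rm an}$.

**Lemma 3.** *The point $\gamma_v(b)$ is a valuation of $K(X)$, and $\operatorname{trop}\gamma_v(b)=b$. If $b$ is rational, then $\gamma_v(b)$ is divisorial.*

*Proof.* The underlying scheme point maps to the generic point of $T_v$. Since $\dim X=\dim T_v$, it is the generic point of $X$.

By (5), $u_i$ differs from $-f_i(0,\dots,0,y)$ by an element of positive valuation. This polynomial in $k[y]$ has non-zero constant term, so its Gauss valuation is $0$. Hence $\operatorname{val}u_i=0$, and (6) gives $\operatorname{trop}\gamma_v(b)=b$.

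For rational $b$, the Gauss valuation is discrete with residue field of transcendence degree $d$. The same then holds for $\gamma_v(b)$, so (F2) applies. ∎

Since $X$ is non-empty, (2) shows that $B$ has a vertex. Lemma 3 then shows that $X$ meets the dense torus. Thus no $z_e$, and by (1) no $f_i$, vanishes identically on $X$.

For a tuple $g=(g_1,\dots,g_j)$, write $d\log g=d\log g_1\wedge\dots\wedge d\log g_j$.

**Lemma 4.** *Let $x$ be divisorial and $g\in(K(X)^\times)^d$. Then $w_x(d\log g)\ge0$. Equality holds if and only if*
$$\operatorname{val}_x\Big(\sum_m\lambda_mg^m\Big)=\min_m\operatorname{val}_x(\lambda_mg^m)$$
*for every Laurent polynomial with coefficients $\lambda_m\in K$.*

*Proof.* Take $\mathcal Z$ and $F$ as in (F3). At the generic point of $F$, write $t=\chi\pi^{N_F}$ with $\pi$ a uniformizer and $\chi$ a unit. The fibre of $\Omega^{\log}_{\mathcal Z/R}$ at that point is
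$$\big(\Omega_{k(F)/k}\oplus k(F)\,d\log\pi\big)\big/\langle N_F\,d\log\pi+d\log\bar\chi\rangle\ \cong\ \Omega_{k(F)/k}.$$

The lattice $\Lambda=\{(l,m)\in\mathbb Z\times\mathbb Z^d:\operatorname{val}_x(t^lg^m)=0\}$ has rank $d$ and projects injectively to $\mathbb Z^d$. Let $\theta=(\theta_1,\dots,\theta_d)$ be the monomials $t^lg^m$ given by a basis of $\Lambda$. They are units at the generic point of $F$, and $d\log\theta$ is a non-zero integer multiple of $d\log g$. So $w_x(d\log g)\ge0$, with equality if and only if $d\log\bar\theta\ne0$ in $\bigwedge^d\Omega_{k(F)/k}$.

In characteristic $0$, this means that the residues $\bar\theta_j$ are algebraically independent over $k$. Equivalently, the residues of the monomials indexed by $\Lambda$ are linearly independent over $k$. Dividing a Laurent polynomial by one of its terms of least valuation, we see that this holds exactly when such terms never cancel. ∎

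Let $\Omega$ be the standard invariant top form on $\operatorname{Spec}K[M]$, and put $h_i=-ts_i/s_i^0$. The divisor of $\Omega$ on $Y_K$ is $-\sum_i\operatorname{div}s_i^0$. So the divisor of $\Omega/\prod_i(h_i-1)$ is $-\sum_i\operatorname{div}(s_i^0+ts_i)$. By adjunction,
$$\omega=\operatorname{Res}_X\frac{\Omega}{(h_1-1)\cdots(h_r-1)}$$
is a nowhere vanishing regular $d$-form on $X$.

**Lemma 5.** *For every divisorial point $x$ there is $g\in(K(X)^\times)^d$ such that*
$$w_x(\omega)=c_1(x)+\dots+c_r(x)+w_x(d\log g).$$
*If $\operatorname{trop}x\in\operatorname{St}(v)\cap\tau_S$ with $S$ maximal, one can take for $g$ the coordinates $y$ of $T_v$.*

*Proof.* Let $\xi\in U_S$ be the centre of $x$. By (2), for each $0\le i\le r$ we can choose $e_i\in S_i$ with $z_{e_i}(\xi)=0$. By (G), the divisor
$$D=\sum_eD_e+\sum_i\operatorname{div}s_i$$
has simple normal crossings at $\xi$. Complete the equations of its components through $\xi$, by adding units, to a system of étale coordinates
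$$z_{e_0},\dots,z_{e_r},g_1,\dots,g_d$$
on $Y$ at $\xi$. In the situation of the last assertion, no $f_i$ vanishes at $\xi$, by (3). There we take the $e_i$ belonging to $v$, and $g=y$.

The logarithmic differentials of these coordinates form a basis of $\Omega^1_Y(\log D)$ at $\xi$. The residues of $d\log t,d\log h_1,\dots,d\log h_r$ along $D_{e_0},\dots,D_{e_r}$ form a triangular matrix with diagonal $(1,-1,\dots,-1)$. So these $r+1$ forms can replace $d\log z_{e_0},\dots,d\log z_{e_r}$ in the basis.

Thus $d\log t\wedge d\log h\wedge d\log g$ generates $\omega_Y(D)$ at $\xi$. So does $d\log t\wedge\Omega/(f_1\cdots f_r)$. Hence, modulo $dt$,
$$\Omega=\chi\, f_1\cdots f_r\ d\log h\wedge d\log g\qquad\text{for some }\chi\in\mathcal O_{Y,\xi}^\times .$$
Taking the residue along $h_1=\dots=h_r=1$ gives, up to sign,
$$\omega=\big(\chi\, f_1\cdots f_r\ d\log g\big)\big|_X .$$
Since $\operatorname{val}_x\chi=0$, the formula follows. ∎

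**Proof of Theorem 1(1).** By Lemmas 4 and 5, every divisorial point $x$ satisfies
$$w_x(\omega)\ge c_1(x)+\dots+c_r(x)\ge0 .$$
Let $Q$ be the set of divisorial points with $w_x(\omega)=0$. By (3), each $x\in Q$ tropicalizes to a point of $B$. That point is rational because $x$ is divisorial.

Let $b\in\operatorname{St}(v)$ be rational, and let $x$ be a divisorial point over $b$. Then $x\in Z_v$. By Lemmas 4 and 5 with $g=y$, we have $x\in Q$ if and only if $q(x)$ is the Gauss point, that is, $x=\gamma_v(b)$. Together with Lemma 3, this shows that $\gamma_v(b)$ is the unique point of $Q$ over $b$. In particular, the minimum of $w_x(\omega)$ is $0$, so $\operatorname{Sk}(X)=\overline Q$.

By this uniqueness, the maps $\gamma_v$ agree at the rational points of the overlaps of the stars. By continuity, they agree on the whole overlaps. They glue to a continuous section $\gamma:B\to X^{\rm an}$ of $\operatorname{trop}$, with $Q=\gamma(B\cap N_{\mathbb Q})$. Since $B$ is compact and $X^{\rm an}$ is Hausdorff,
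$$\operatorname{Sk}(X)=\gamma(B).$$
Thus $\operatorname{trop}:\operatorname{Sk}(X)\to B$ is a homeomorphism with inverse $\gamma$.

It remains to compare the piecewise integral affine structures. By (F3) applied to the characters $z^m$, the map $\operatorname{trop}$ is piecewise integral affine on $\operatorname{Sk}(X)$. The coordinates on the faces of $\operatorname{Sk}(X)$ are valuations of rational functions. So for the inverse, it suffices to show that $b\mapsto\operatorname{val}_{\gamma(b)}g$ is piecewise integral affine for each $g\in K(X)^\times$.

We may work on one star $\operatorname{St}(v)$. Writing $g$ as a quotient, we may assume that it is regular on the affine variety $X\cap Y_v$. By Proposition 2, $g$ is then a non-zero convergent Laurent series $\sum\lambda_mz^m$ over any $d$-dimensional rational polytope $P\subset V_v$. Its valuation at $\gamma(b)$ is given by (7) with $n=\psi_v(b)$. Convergence means that $\operatorname{ord}_t\lambda_m+\langle m,n\rangle\to\infty$ uniformly on $P$. Hence on $P$ this valuation is the minimum of finitely many integral affine functions. As $B$ is compact, finitely many such polytopes suffice. ∎

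## Appendix. The contraction is well defined

The statement of Theorem 1 presupposes the map $\delta$ of [Y21]. For completeness, we check directly that (4) defines a continuous map. The inclusion $B\subset\operatorname{trop}(X)$ was proved in Lemma 3.

Identify points with their coefficient vectors. Let $a\in[0,\infty]^E$ have as its support a simplex $S$, and suppose that
$$\sum_{e\in E_0}a_e=\mu\in(0,\infty),\qquad \sum_{e\in E_i}a_e\ge\mu\quad(1\le i\le r).$$
Then $S$ is full. We claim that there is a unique expression
$$a=\lambda_0o_{\tau_0}+\dots+\lambda_lo_{\tau_l}+c,\qquad \tau_0\subsetneq\dots\subsetneq\tau_l,\quad\lambda_j>0,\quad c\in\overline C_{\tau_0}.$$

In any such expression, $\tau_l=\tau_S$, and $a-\lambda_lo_{\tau_S}$ is non-negative with support strictly smaller than $S$. So $\lambda_l$ must be the largest $\lambda$ with $a-\lambda o_{\tau_S}\ge0$. This $\lambda$ lies in $(0,\mu]$. If $\lambda=\mu$, the remainder lies in $\overline C_{\tau_S}$ and $l=0$. Otherwise the remainder satisfies the same hypotheses with $\mu-\lambda$ in place of $\mu$, and the claim follows by induction on $|S|$.

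By (2), the claim applies with $\mu=1$ to every point of $\operatorname{trop}(X)$, and then $\sum_j\lambda_j=1$. So each such point lies in $b+\overline C_{\tau(b)}$ for exactly one $b\in B$, namely $b=\sum_j\lambda_jo_{\tau_j}$.

If $b\in\operatorname{conv}(o_{\tau_0},\dots,o_{\tau_l})$, then $\tau(b)\supset\tau_0$. The graph of $\delta$ is therefore the union, over the finitely many flags, of the compact sets
$$\{(b+c,b):\ b\in\operatorname{conv}(o_{\tau_0},\dots,o_{\tau_l}),\ c\in\overline C_{\tau_0},\ b+c\in\operatorname{trop}(X)\}.$$
A map between Hausdorff spaces with compact graph is continuous. ∎
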